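\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hyperbolic Alternating Tangles in $I$-Bundles]{Hyperbolicity of Alternating Tangles in $I$-Bundles over Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be an $I$-bundle over a compact surface with nonempty boundary, where neither $Y$ nor the surface need be orientable. We determine from the diagram exactly which alternating tangles in $Y$ are hyperbolic with totally geodesic boundary. For links in a thickened orientable surface this recovers a theorem of Adams and Chen, and for a disk it classifies the hyperbolic alternating tangles in the 3-ball. We also give an exact criterion, under a representativity condition, for links that alternate on a possibly compressible surface with boundary in a general 3-manifold. As an application, we obtain many hyperbolic links in thickened surfaces from nonalternating diagrams.
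\end{abstract}

\maketitle

\section{Introduction and Statement of Theorems}

Thurston's hyperbolization theorem \cite{Th} reduces the question of whether a link complement is hyperbolic to a search for essential spheres, disks, annuli and tori. For alternating links, that search can be carried out in a diagram. Menasco \cite{Me} did this in $S^3$, and Adams et al.\ \cite{closed} did it in $I$-bundles over closed surfaces. Howie and Purcell \cite{HP} treated closed orientable projection surfaces in general 3-manifolds under a representativity hypothesis. Purcell and Su \cite{PS} carried their theorem over to closed nonorientable surfaces.

Adams and Chen \cite{AC} allowed the projection surface $F$ to have boundary. For orientable $F$, their main theorem lists four conditions on an alternating link diagram that hold exactly when the link is hyperbolic in $F\times I$ with totally geodesic boundary. They leave open the case of nonorientable surfaces and bundles, and they ask for a version in other ambient manifolds in which representativity replaces incompressibility.

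We address both questions, and we extend the criterion from links to tangles, whose strands may end on $\partial F$. As far as we know, the criterion is new even in the 3-ball, where the earlier classifications of Wu \cite{Wu} and Volz \cite{Vo} concern arborescent tangles.

\begin{definition}
A \emph{tangle} $T$ in a compact 3-manifold $Y$ is a nonempty, compact, properly embedded 1-manifold. It is \emph{tg-hyperbolic} if $Y\setminus T$, after deleting the torus and Klein bottle components of $\partial Y$ that miss $T$, has a complete hyperbolic metric of finite volume with totally geodesic boundary. In particular, the meridians of its arcs are parabolic.
\end{definition}

Let $F$ be a compact connected surface with nonempty boundary. Let $T$ be a tangle in an $I$-bundle over $F$, with endpoints over $\partial F$ and with diagram $D\subset F$. We call $D$ \emph{alternating} if each edge joining two crossings is over at one end and under at the other, once the bundle is trivialized along that edge. An \emph{end edge} is an edge that reaches $\partial F$. We regard each complementary \emph{region} of $D$ as a compact surface, distinguishing the two sides of an edge. A region is \emph{outer} if it meets $\partial F$ and \emph{inner} otherwise. We use the same words for the four corners at a crossing.

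\begin{definition}
The diagram $D$ is:
\begin{itemize}
\item \emph{reduced} if no circle bounding a disk in $F$ meets $D$ just once, at a crossing, and no region is a triangle bounded by two end edges and an arc of $\partial F$;
\item \emph{weakly prime} if no disk in $F$ whose boundary meets $D$ transversely in two points contains a crossing;
\item \emph{cellular} if every region is either a disk meeting $\partial F$ in at most one arc, or a \emph{collar}, meaning an annulus bounded by a component of $\partial F$ and a curve in $D$.
\end{itemize}
\end{definition}

An alternating diagram that is not reduced can be simplified by untwisting a crossing. This keeps it alternating and does not change the pair $(Y,T)$ up to homeomorphism. A cellular diagram is connected.

\begin{definition}
The graph $G(D)$ has a vertex for each inner region. It has an edge for each crossing with exactly two inner corners, joining the regions that contain those corners.

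A \emph{hook} is an arc of $T$ whose projection consists of exactly three edges. If its two crossings are edges of $G(D)$ and the regions on the two sides of its middle edge are distinct, then these crossings form a cycle of length two in $G(D)$. We call this a \emph{hook cycle}.
\end{definition}

\subsection{A criterion for hyperbolicity}

\begin{theorem}\label{main}
Let $Y$ be any $I$-bundle over a compact connected surface $F$ with nonempty boundary. Let $T\subset Y$ be a tangle with a reduced alternating diagram $D$ that has at least one crossing. If $F$ is a disk, assume that $T$ has at least four endpoints. Then $T$ is tg-hyperbolic if and only if the following hold:
\begin{enumerate}[label=(\roman*)]
\item $D$ is weakly prime;
\item $D$ is cellular;
\item every edge joining two crossings borders an inner region;
\item each component of $G(D)$ either is a tree or contains exactly one cycle, which is a hook cycle.
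\end{enumerate}
\end{theorem}

The hypotheses leave out nothing of substance. A tangle with no crossings has boundary-parallel components and is not tg-hyperbolic. A disk with at most two endpoints amounts to a link in $S^3$, which is Menasco's case.

A link has no hooks, so (iv) then says that $G(D)$ is a forest. Given (iii), this is the fourth condition of Adams and Chen. Thus \cite[Theorem 1.6]{AC}, with its annular regions understood to be collars, is the case of a link in $F\times I$ with $F$ orientable.

Tangles have two further kinds of obstruction, both visible in the ball. First, a circle that surrounds the rest of the diagram, passing alternately over and under $n\ge4$ ends, gives a cycle of length $n$. Second, the Montesinos tangle $\frac12+\frac12$ has two hook cycles with a common vertex. Neither example is tg-hyperbolic. By contrast, $\frac13+\frac13$ is tg-hyperbolic, because its graph is a star. So is $\frac12+\frac12+\frac12$, because its two hook cycles lie in different components.

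\subsection{Other ambient manifolds}

Now let $F$ be a connected surface with nonempty boundary, possibly one-sided, that is properly embedded in a compact orientable 3-manifold $Y$. Let $L$ be a link in a regular neighborhood of $F$, with diagram $D$. Cutting $Y$ along $F$ gives a manifold $C$. Its boundary contains a double cover $\widehat F$ of $F$, which carries a lifted diagram $\widehat D$.

Let $r$ be the least number of points in which a compressing disk for $\widehat F$ in $C$ meets $\widehat D$. A \emph{$\partial$-compressing disk} is a disk in $C$ bounded by an essential arc of $\widehat F$ and an arc of $\partial Y$. Let $b$ be the corresponding minimum over these disks. Either number is $\infty$ if there are no such disks.

A \emph{ladder} is a properly embedded annulus in $Y\setminus L$ made of saddles at the crossings (see Section \ref{bubbles}) and $\partial$-compressing disks, each disk running over exactly two saddles. The core of a ladder passes diagonally through crossings whose other two corners are outer.

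\begin{theorem}\label{ambient}
Suppose that $C$ is irreducible, and that every disk, incompressible annulus and incompressible torus in $C$ with boundary in $\partial Y$ is parallel in $C$ into $\partial Y$. Let $D$ be a weakly prime, cellular, alternating diagram of $L$ with at least one crossing, and suppose that $r\ge5$ and $b\ge2$. Then $L$ is tg-hyperbolic if and only if there is no ladder. In particular, $L$ is tg-hyperbolic if $b\ge3$, or if no crossing has two opposite outer corners.
\end{theorem}

The hypotheses of \cite[Theorem 1.8]{AC} imply those on $C$ and give $r=b=\infty$, so that theorem is a special case. The condition $r\ge5$ is the one used for closed surfaces in \cite{HP,PS}. The condition $b\ge2$ cannot be dropped. To see this, take a large alternating square weave on a torus and delete a disk from each of two adjacent regions. The resulting link in $F\times I$ has no ladder, but it fails (iii).

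\subsection{Organization and further directions}

Section \ref{bubbles} puts surfaces in standard position. The bubbles and the innermost curve argument are Menasco's \cite{Me}, and the Euler characteristic count is the combinatorial area of \cite{FG,HP}. Section \ref{proofmain} proves Theorem \ref{main}. It builds on the use of leaves of the intersection graph in \cite{forks,AC}, and on the annuli that Adams and Chen attach to curves through crossings. Section \ref{proofambient} proves Theorem \ref{ambient}. Section \ref{apps} treats nonalternating links and lists the cases that remain open.

\section{Bubbles and Intersection Curves}\label{bubbles}

In this section $Y$ is orientable. Write $X=Y\setminus \mathring N(T)$ and $\partial_0X=X\cap\partial Y$. The annuli of $\partial X$ around the arcs of $T$ are called \emph{tubes}. The points where a surface meets $T$ are its \emph{punctures}.

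\begin{definition}
A \emph{test surface} is a properly embedded surface in $Y$, transverse to $T$ and with boundary missing $T$, of one of the following six types, in this order: a sphere with $0$, $1$ or $2$ punctures; a disk with $0$ or $1$ punctures; an unpunctured annulus or torus.

An unpunctured sphere or disk is \emph{trivial} if it cuts off a ball missing $T$. A twice-punctured sphere or once-punctured disk is trivial if it cuts off a ball meeting $T$ in one unknotted arc. A once-punctured sphere is never trivial. An annulus or torus is trivial if it is compressible in $X$ or parallel into $\partial X$.
\end{definition}

\begin{proposition}\label{thurston}
Suppose that $\partial Y\neq\emptyset$, and that either $T$ is a link or $\partial_0X$ is connected with negative Euler characteristic. Then $T$ is tg-hyperbolic if and only if every test surface is trivial. If $X\not\cong S^1\times S^1\times I$, it suffices that the unpunctured ones be trivial.
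\end{proposition}

\begin{proof}
The forward direction is standard. For the converse, let $S$ be the union of the components of $\partial_0X$ with negative Euler characteristic. Let $N$ be the double of $X$ along $S$, with $N=X$ if $S$ is empty. Then $N$ is irreducible, $S$ is incompressible, and $\partial N$ is a nonempty union of tori.

Consider an incompressible torus in $N$ that meets $S$ minimally. Either it lies in a copy of $X$, or $S$ cuts it into annuli parallel to tubes. In both cases it is boundary-parallel. By \cite{Th}, $N$ is hyperbolic or Seifert fibered. If it is hyperbolic, then Mostow--Prasad rigidity makes $S$ totally geodesic, and we are done.

Suppose that $N$ is Seifert fibered and $S\ne\emptyset$. Then $S$ is horizontal, so $T$ is not a link, and $X$ is an $I$-bundle with connected horizontal boundary $S$. Its base is nonorientable with negative Euler characteristic. The vertical annulus over the boundary of a M\"obius band in the base is nontrivial, a contradiction.

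If $S=\emptyset$, then $X$ is Seifert fibered with at least two boundary tori. It contains a nontrivial vertical annulus with boundary in $\partial Y$ unless $X\cong S^1\times S^1\times I$. In that last case $T$ is the core of a solid torus, whose meridian disk is a nontrivial test surface.
\end{proof}

We will pass to covers of $F$. The next lemma is analogous to one in \cite{PS} for double covers of closed surfaces.

\begin{lemma}\label{primecover}
If $D$ is cellular and weakly prime and has a crossing, then its lift to any cover of $F$ is weakly prime.
\end{lemma}

\begin{proof}
Disks lift, so it is enough to treat the universal cover. We may assume that $F$ is not a disk. Then the lifted diagram is connected and infinite, and the deck group is torsion-free.

For a finite nonempty set $V$ of crossings, let $d(V)$ count the edges with exactly one end in $V$, including end edges. This number is even and positive, and
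\[ d(V\cap V')+d(V\cup V')\le d(V)+d(V') \]
whenever $V$ meets $V'$. A failure of weak primeness gives a set with $d(V)=2$. Choose a smallest such set. It spans a connected subgraph. For a deck transformation $g\neq1$ we have $gV\ne V$, so the inequality and minimality give $gV\cap V=\emptyset$.

Take a thin neighborhood of the subgraph and fill in its holes to obtain a disk. The crossings in this disk form a set with $d\ge2$, so both edges leaving $V$ leave the disk. By connectedness, each hole then lies in a region all of whose corners are at $V$. The disk is therefore disjoint from its translates. It embeds in $F$, contradicting weak primeness.
\end{proof}

For the rest of this section, $D$ is a weakly prime, cellular, alternating diagram with a crossing. We assume either that $Y=F\times I$ or that the hypotheses of Theorem \ref{ambient} hold. In the first case $C$ is irreducible and $r=\infty$. By Lemma \ref{primecover}, $\widehat D$ is weakly prime.

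Put a small ball, or \emph{bubble}, at each crossing. Arrange that $T$ lies in $F$ outside the bubbles and that the two strands at a crossing lie on opposite hemispheres. The \emph{axis} of a bubble is the diameter joining the two strands. We now think of a corner as one of the four arcs into which $T$ cuts the equator. Each corner is parallel to the axis through the bubble. We delete the bubbles from $C$, so that $\widehat F$ contains their hemispheres. At each crossing of $\widehat D$, the strand on the hemisphere is the overstrand.

Direct the edges of $\widehat D$ from overpasses to underpasses. An end edge points toward its crossing if it passes under there, and away from it otherwise. At each corner one edge enters and one leaves. Since $D$ is cellular, the edges around any region are coherently directed. This gives the \emph{alternating property}: the edges crossed by a curve in $\widehat F$ point alternately to its left and to its right.

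As in \cite{Me}, we isotope a test surface $\Sigma$ so that it is transverse to $F$, has its punctures outside the bubbles, and meets each bubble in parallel \emph{saddles}, one for each intersection with the axis. Shrinking the saddles to vertices turns $\Sigma\cap F$ into the \emph{intersection graph} $\Gamma\subset\Sigma$. This graph may include arcs and circles without vertices. Four edges leave each vertex, one through each corner.

The \emph{faces} of $\Sigma$ are the components of $\Sigma\cap C$, and its \emph{curves} are the components of $\Sigma\cap\widehat F$. A curve crosses $\widehat D$ once at each puncture on it. It also crosses $\widehat D$ each time it runs along a saddle, where it passes above the understrand. At a saddle, the edge being crossed points toward the side on which the overstrand lies. The total number of these intersections is the \emph{weight} of the curve.

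The \emph{complexity} of $\Sigma$ is the pair (number of saddles, number of curves), ordered lexicographically. We call a nontrivial test surface \emph{minimal} if all test surfaces of earlier types are trivial and it has least complexity among the nontrivial surfaces of its type with the same boundary.

Suppose we surger a minimal surface along a disk missing $T$. Then one resulting component is nontrivial, of the same type, and has the same boundary. This is clear for spheres with at most one puncture. In the other cases the surgery splits off an unpunctured sphere, which bounds a ball.

An arc in a region is \emph{returning} if it cuts off a disk whose remaining boundary lies in the union of one edge and one adjacent corner.

\begin{lemma}\label{normal}
A minimal surface meets no region in a returning arc or in a circle bounding a disk in that region. Consequently, each of its curves that bounds a disk in $\widehat F$ has weight at least $4$.
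\end{lemma}

\begin{proof}
Surgery along an innermost circle would lower the complexity. So suppose there is a returning arc, and take an outermost one.

If both ends are on the corner, they lie on adjacent saddles. Extend the disk cut off by the arc through the bubble to the axis. Pushing $\Sigma$ across it removes both saddles.

If one end is on the corner and the other is a puncture, the extended disk is a triangle with sides on $\Sigma$, on $T$ and on the axis. Pushing across it slides the puncture past the crossing and removes a saddle.

If both ends are punctures, then $\Sigma$ is a twice-punctured sphere. Pushing across the disk gives an unpunctured sphere, which bounds a ball missing $T$. Hence $\Sigma$ is trivial. Each case is a contradiction.

Finally, a curve bounding a disk has even weight. If its weight is $0$ or $2$, weak primeness forces the disk to meet $\widehat D$ in at most a subarc of an edge. The curve then gives a circle or an arc of the kind just excluded.
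\end{proof}

For a face $f$, let $s_f$ and $p_f$ count the passages of its curves along saddles and through punctures, and let $n_f$ count its curves that are arcs. Give each face angle $\pi/2$ at the vertices of $\Gamma$ and at the points of $\Gamma\cap\partial\Sigma$, and angle $0$ at the punctures. If $\Sigma$ has $p$ punctures, the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\chi(\Sigma)-p=\sum_f\kappa(f),\qquad
\kappa(f)=\chi(f)-\frac{s_f}{4}-\frac{p_f}{2}-\frac{n_f}{2}.
\end{equation}

\begin{lemma}\label{spheres}
Every test surface that is a sphere is trivial.
\end{lemma}

\begin{proof}
Otherwise there is a minimal sphere $\Sigma$. It meets $F$, since $C$ is irreducible. Every disk face has weight at least $4$, by Lemma \ref{normal} and because $r\ge5$. Thus $\kappa(f)\le0$ for every face, with strict inequality if $p_f>0$. This contradicts \eqref{GB} for each of $p=0,1,2$.
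\end{proof}

\begin{lemma}\label{meridional}
Let $\Sigma$ be a minimal annulus or torus. Then no disk that meets $T$ once meets $\Sigma$ exactly in its boundary.
\end{lemma}

\begin{proof}
There are no once-punctured spheres, so the boundary of such a disk is essential in $\Sigma$. Surgery along it gives a twice-punctured sphere or two once-punctured disks. These are trivial, and $\Sigma$ is recovered by tubing them along $T$.

For the sphere, the tube lies either inside or outside the ball it bounds. Accordingly, $\Sigma$ bounds a solid torus in $X$ or is parallel to $\partial N(K)$ for a closed component $K$ of $T$.

For the disks, the two balls they cut off are disjoint or nested, because no component of $\partial_0X$ is an annulus. Accordingly, $\Sigma$ is parallel to a tube or to an annulus in $\partial_0X$. In every case $\Sigma$ is trivial.
\end{proof}

\begin{lemma}\label{menasco}
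No curve of a minimal surface bounds a disk in $\widehat F$.
\end{lemma}

\begin{proof}
By Lemma \ref{spheres}, $\Sigma$ is not a sphere, so it has at most one puncture. Suppose that a curve $\gamma$ bounds a disk $\Delta\subset\widehat F$, and choose it innermost. By Lemma \ref{normal} and the alternating property, $\gamma$ crosses at least two edges that point into $\Delta$. At least one of these intersections is at a saddle. So $\gamma$ contains an arc $a$ on a hemisphere such that $\Delta$ lies on the side of $a$ toward the overstrand.

The saddle containing $a$ also meets the hemisphere on the other side of the overstrand. Hence there is a next arc $a'$ of $\Sigma$ on the hemisphere in that direction. The strip between $a$ and $a'$ lies in $\Delta$, so $a'\subset\gamma$. An arc across the strip cuts a subdisk from $\Delta$. Push this subdisk slightly into $C$, where it misses $T$.

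If $a$ and $a'$ are on the same side of the overstrand, they belong to adjacent saddles. Extend the subdisk between these saddles to the axis. Pushing $\Sigma$ across the result removes both saddles, a contradiction.

Otherwise $a$ and $a'$ both belong to the saddle nearest the overstrand. Extend the subdisk through the bubble to that saddle, so that it contains the segment of the axis between the saddle and the overstrand. We obtain a disk that meets $T$ once and meets $\Sigma$ exactly in its boundary. Surgery along it removes that saddle and creates no others.

If $\Sigma$ is an annulus or torus, this contradicts Lemma \ref{meridional}. If $\Sigma$ is a disk, the surgery splits off a sphere, which must be twice-punctured and trivial. The remaining disk is then isotopic to $\Sigma$ and has fewer saddles, contradicting minimality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

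Choose a finite cover of $F$ that is orientable and over which the bundle is trivial. The lifted diagram is alternating. The lifted tangle is tg-hyperbolic if and only if $T$ is. This is a standard consequence of hyperbolization and Mostow--Prasad rigidity, and it is used in the same way in \cite{closed,PS}.

\begin{lemma}\label{covers}
A reduced diagram $D$ satisfies all of (i)--(iv) if and only if its lift does.
\end{lemma}

\begin{proof}
Conditions (ii) and (iii) are checked one region or edge at a time, and they pass in both directions. Given (ii), so does (i), by Lemma \ref{primecover}.

Given (ii) and (iii), the graph of the lift covers $G(D)$. A hook cycle encircles an edge, so it is null-homotopic in $F$. Hence a component as in (iv) lifts homeomorphically to components as in (iv).

Conversely, a component covered by a tree is a tree. A component covered by a graph with exactly one cycle also has exactly one cycle. If the cycle upstairs is a hook cycle, its image consists of the two crossings of a hook. These are distinct because $D$ is reduced, so the image is a hook cycle.
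\end{proof}

From now on $F$ is orientable and $Y=F\times I$. Proposition \ref{thurston} applies to $T$.

Suppose that (ii) and (iii) hold. If a crossing had three outer corners, the two edges between them would be end edges by (iii). By (ii), they would bound a triangle, and $D$ would not be reduced. Thus
\begin{equation}\label{three}
\text{no crossing has three outer corners.}
\end{equation}

Since $\widehat F$ is incompressible in $C$, Lemma \ref{menasco} shows that no face of a minimal surface is a disk disjoint from $\partial\Sigma$. Passing to an innermost face, we obtain:
\begin{equation}\label{nodisk}
\begin{gathered}
\text{no subgraph of $\Gamma$ has a complementary component}\\
\text{that is an open disk in the interior of $\Sigma$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{collar}
Assume (ii). A disk, annulus or torus test surface is trivial if it misses the bubbles and the inner regions and has punctures only on end edges.
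\end{lemma}

\begin{proof}
Let $K$ be the union of the bubbles, the inner regions and the edges joining crossings. By (ii), removing a neighborhood of $K$ from $F$ leaves a collar of $\partial F$ in which the end edges are fibers. So removing a neighborhood of $K$ from $Y$ leaves $\partial Y\times I$, which meets $T$ in vertical arcs.

The surface $\Sigma\cap X$ therefore lies in a product $\partial_0X\times I$. If there is a puncture, slide the corresponding boundary circle along its tube into $\partial_0X$. By Waldhausen \cite[\S3]{Wa}, an incompressible surface in a product, with boundary in one end, is parallel into that end. The lemma follows.
\end{proof}

\begin{lemma}\label{disks}
Assume (i)--(iii).
\begin{enumerate}[label=(\alph*)]
\item Every test surface that is a disk is trivial.
\item If $x$ lies in an inner region, then the fiber $\{x\}\times I$ is not parallel in $X$ to an arc in $\partial_0X$.
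\end{enumerate}
\end{lemma}

\begin{proof}
In a minimal disk, $\Gamma$ is a forest by \eqref{nodisk}. A component with a vertex has either a single vertex with four edges ending on $\partial\Sigma$, or two vertices with three such edges each. So if there is a saddle and we mark any one edge, some vertex has three unmarked edges ending on $\partial\Sigma$.

(a) Suppose there is a minimal disk, and mark the edge containing its puncture, if it has one. An unmarked edge ending on $\partial\Sigma$ lies in an outer region. By \eqref{three}, there are no saddles. Hence $\Gamma$ consists of arcs ending on $\partial F$. If there is a puncture, the arc through it shows that the punctured edge of $D$ has outer regions on both sides. By (iii), this is an end edge. Now Lemma \ref{collar} makes the disk trivial, a contradiction.

(b) Let $Z$ be the region containing $x$, and delete from $F$ a small open disk about $x$. On the resulting surface $F'$, the diagram is still cellular and weakly prime. A disk of parallelism would give a disk in $F'\times I$ that misses $T$ and whose boundary crosses the new component of $\partial F'$ exactly once. Such a disk is nontrivial. Choose a minimal one with the same boundary, and mark the edge ending on the new component.

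All other ends of $\Gamma$ lie on $\partial F$. A saddle would therefore contradict \eqref{three} for the original diagram. So the marked edge is an arc in $Z$ that reaches $\partial F$. This is impossible, since $Z$ is inner.
\end{proof}

\begin{proposition}\label{sufficient}
If (i)--(iv) hold, then every test surface is trivial.
\end{proposition}

\begin{proof}
By Lemmas \ref{spheres} and \ref{disks}, it remains to exclude a minimal annulus or torus $\Sigma$. If it has no saddles, then it misses the inner regions by Lemma \ref{normal}, and Lemma \ref{collar} applies. So it has a saddle. A torus has no disk faces, so a saddle makes the sum in \eqref{GB} negative. Thus $\Sigma$ is an annulus.

By \eqref{three}, at most two edges at each vertex end on $\partial\Sigma$. Delete all such edges, together with the components that have no vertices. In the remaining graph every vertex has degree at least two. By \eqref{nodisk}, each component contains at most one cycle. Hence each component is a cycle, and each vertex has exactly two edges ending on $\partial\Sigma$.

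These two edges leave through outer corners. By \eqref{three}, the other two corners are inner, so the crossing is an edge of $G(D)$. Each cycle therefore traces a closed walk in $G(D)$. Inner regions are disks, so an arc joining a corner to itself would be returning. By Lemma \ref{normal}, the walk never backtracks. By (iv), it runs around a hook cycle.

Let $K$ be such a hook, with crossings $c,c'$ and middle edge $e$, and let $Z_1,Z_2$ be the regions beside $e$. We have shown that every edge of $\Gamma$ leaving $c$ or $c'$ through a corner beside $e$ runs parallel to $e$ and ends at the other crossing. In each $Z_i$, take the edge of $\Gamma$ nearest to $e$. It joins the saddle nearest $K$ at $c$ to the saddle nearest $K$ at $c'$.

The strip between this edge and $e$ contains no other part of $\Sigma$. Extend both strips through the two bubbles to the axes. Their union is an annulus in $X$, with interior disjoint from $\Sigma$, from a circle on $\Sigma$ to a circle on $\partial N(K)$. The second circle passes under $K$ at one crossing and over $K$ at the other, and it runs along opposite sides of $e$ in between. It is therefore a meridian. Capping it with a meridian disk contradicts Lemma \ref{meridional}.
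\end{proof}

\begin{proposition}\label{necessary}
If $T$ is tg-hyperbolic, then (i)--(iv) hold.
\end{proposition}

\begin{proof}
All test surfaces are trivial. We take the conditions in turn.

\emph{Condition (i).} Suppose that a disk $\Delta$ violates weak primeness. The twice-punctured sphere around $\Delta$ is trivial, so closing up $D\cap\Delta$ gives a diagram of the unknot. This diagram is reduced and alternating and has a crossing, which is impossible \cite{MT}. The same argument applies to a disk in the original base surface, after lifting it to our cover. So (i) holds in the original base as well. Once (ii) is proved, Lemma \ref{primecover} gives (i) in the cover, so we need reducedness only downstairs.

\emph{Condition (ii).} Let $\gamma$ be a proper arc in $F\setminus D$. The disk $\gamma\times I$ is trivial, so $\gamma$ cuts from $F$ a disk missing $D$.

Now let $\gamma$ be a circle in $F\setminus D$. If it bounds a disk in $F$, that disk misses $D$, since $X$ is irreducible. Otherwise $\gamma\times I$ is an incompressible annulus whose core is not a meridian. It is then parallel into $\partial_0X$, so $\gamma$ is parallel in $F\setminus D$ to a component of $\partial F$.

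Apply this to a push-off of a boundary circle of a region, chosen to contain part of $D$. The region is a disk, or an annulus whose other boundary circle is a component of $\partial F$. The statement about arcs shows that the disk meets $\partial F$ in at most one arc and that the annulus is a collar.

\emph{Condition (iii).} If it fails at an edge $e$, some proper arc $\gamma$ meets $D$ just once, in $e$. The once-punctured disk $\gamma\times I$ is trivial. So $\gamma$ cuts off a disk containing exactly one endpoint of $T$ and one of the crossings at the ends of $e$. This contradicts (i).

\emph{Condition (iv).} We first build an $I$-bundle in $X$. At a crossing that is an edge of $G(D)$, place one saddle in the bubble. From its four corners draw arcs in $F$: two short arcs in the inner regions, and two arcs running through the outer regions to $\partial F$. Together with the boundary of the saddle, these form two arcs on the upper side of $F$ and two on the lower side. Extend the former vertically to $F\times\{1\}$ and the latter vertically to $F\times\{0\}$.

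The result is a rectangle in $X$. Two opposite sides are fibers over points of the inner regions, and the other two lie in $\partial_0X$. The rectangles for different crossings can be made disjoint. Thicken them, and add $Z\times I$ for each slightly shrunken inner region $Z$. This gives an $I$-bundle $W\subset X$ with horizontal boundary in $\partial_0X$. Its base is a surface $\Omega$ with spine $G(D)$.

Let $\alpha$ be a simple closed curve in $\Omega$ that is not null-homotopic. The part of $W$ over $\alpha$ is an annulus or a M\"obius band. In the second case, replace it by the frontier of its neighborhood. The resulting annulus has a spanning arc that is a fiber over an inner region. By Lemma \ref{disks}(b), it is not parallel into $\partial_0X$. It is therefore compressible or parallel to a tube. In either case:
\begin{itemize}
\item[($*$)] each of its boundary curves bounds a disk in $\partial Y$ containing at most one endpoint of $T$.
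\end{itemize}
These boundary curves are homotopic in $W$ to $\alpha$ or $\alpha^2$.

First let $\alpha$ be a cycle of $G(D)$ of length $n$, drawn as a simple closed curve in $F$. By ($*$), it is null-homotopic in $Y$, so it bounds a disk $\Delta\subset F$. All outer regions lie outside $\Delta$. Hence at each crossing of $\alpha$ the two outer corners are adjacent. By (iii), the edge between them is an end edge. The opposite edge enters $\Delta$. Call the strand formed by these two edges \emph{radial}.

Pushed slightly into $\Delta$, the curve $\alpha$ crosses $D$ once on each radial strand and nowhere else. So $n$ is even, and by the alternating property the radial strands are alternately over and under. If $n=2$, then (i) shows that $\alpha$ is a hook cycle.

Suppose that $n\ge4$. Let $\mathcal A=(\partial F\times\{1/2\})\setminus T$, a system of arcs and circles in $\partial Y\setminus T$. The surface over $\alpha$ has at most two boundary curves, and together they meet $\mathcal A$ in $2n$ points. So one of them, $\beta$, meets $\mathcal A$ at least four times.

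Consider an arc of $\beta\setminus\mathcal A$ on the upper side, and project it to $F$. There are two possibilities. It may cross just the end edge of a radial understrand. Otherwise it leaves an outer region at one crossing of $\alpha$, crosses the radial understrand at the next, and enters an outer region at the one after that. Thus it crosses $D$ once or three times. The same is true on the lower side.

A null-homotopic loop in $F$ crosses $D$ an even number of times. So none of these arcs forms a bigon with $\mathcal A$, and $\beta$ meets $\mathcal A$ minimally in its isotopy class in $\partial Y\setminus T$. But a curve as in ($*$) can be isotoped to meet $\mathcal A$ at most twice. This contradiction shows that every cycle is a hook cycle.

Finally, suppose that two hook cycles lie in one component of $G(D)$. They give disjoint curves in $\Omega$, which represent the meridians $\mu_1,\mu_2$ of two different arcs of $T$. Let $\alpha$ be a band sum of these curves in $\Omega$. Its class in $H_1(X)$ is $\mu_1\pm\mu_2$, up to sign. The meridians of the components of $T$ are linearly independent in $H_1(X)$, because $H_2(Y)=0$. So neither $\alpha$ nor $\alpha^2$ is homologous to zero or to a meridian. This contradicts ($*$), and (iv) follows.
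\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to the cover using Lemma \ref{covers}, and combine Propositions \ref{thurston}, \ref{sufficient} and \ref{necessary}.
\end{proof}

\section{Proof of Theorem \ref{ambient}}\label{proofambient}

Since $L$ is a link, a boundary-parallel arc in $\widehat F$ has even weight. An arc of weight one is therefore essential. As $b\geq 2$, no such arc bounds a disk in $C$ together with an arc of $\partial Y$. Note also that $F$ is not a disk, by weak primeness.

\begin{proof}[Proof of Theorem \ref{ambient}]
Suppose first that $L$ is not tg-hyperbolic. By Proposition \ref{thurston}, there is a nontrivial test surface. Choose one, $\Sigma$, of the earliest possible type and of least complexity among all nontrivial surfaces of that type. It is minimal, and by Lemma \ref{spheres} it is not a sphere. By the hypothesis on $C$, it meets $F$.

There are no arcs of weight zero. Indeed, such an arc cuts a disk from a collar, and we may boundary-surger $\Sigma$ along an outermost such disk. If $\Sigma$ is a disk, one of the two resulting disks is nontrivial and of the same type. If $\Sigma$ is an annulus, it is $\partial$-incompressible, because all disks are trivial. The surgery then leaves an isotopic annulus. In both cases the complexity drops.

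Now consider the terms of \eqref{GB}.
\begin{itemize}
\item A disk face with $n_f=0$ has weight at least $5$, by Lemma \ref{menasco}. So $\kappa(f)<0$.
\item A disk face with $n_f=1$ has weight at least $2$. So $\kappa(f)\le0$, with equality only if $s_f=2$ and $p_f=0$.
\item A disk face with $n_f\ge2$ has positive weight. So $\kappa(f)<0$.
\item Any other face has $\kappa(f)\le0$, with equality only if $s_f=p_f=n_f=0$.
\end{itemize}
Thus all terms are nonpositive, and a puncture makes some term negative. So $\Sigma$ is an annulus or torus, and all terms vanish.

Suppose that $\Sigma$ has a saddle. Every face beside a saddle is a disk with a single arc, which runs over two saddles. By connectedness, these faces and the saddles make up all of $\Sigma$. If one of the arcs were boundary-parallel in $\widehat F$, weak primeness would make its middle segment a returning arc. So every face is a $\partial$-compressing disk, and $\Sigma$ is a ladder.

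Suppose instead that there are no saddles. Then $\Sigma\cap F$ consists of core circles of collars, and these are essential in $\Sigma$. Surger $\Sigma$ along the annulus in $F$ between $\partial F$ and a circle nearest to it. This produces one or two incompressible annuli of smaller complexity, and they must be parallel into $\partial Y$.

If one of their product regions contains the surgery annulus, then $\Sigma$ can be isotoped into that region, and it is trivial by \cite[\S3]{Wa}. Otherwise the product regions, together with a neighborhood of the surgery annulus, form a product region between $\Sigma$ and $\partial Y$. Both cases are contradictions. Hence there is a ladder.

Conversely, suppose that $L$ is tg-hyperbolic and that $A$ is a ladder. We first show that its boundary curves are essential in $\partial Y$. No component of $\partial F$ bounds a disk in $\partial Y$, since an innermost one would give $r=0$. So an inessential component of $\partial A$ would form a bigon with $\partial F$ that lies in $C$. The union of this bigon with the adjacent face of $A$ gives a disk in $C$ whose boundary lies in $\widehat F$ and has weight $2$. Since $r\ge5$, that boundary is inessential in $\widehat F$. Then the face is not a $\partial$-compressing disk, a contradiction.

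It follows that $A$ is incompressible, and hence boundary-parallel. Choose a spanning arc $a$ of $A$ that crosses its intersection graph once, at an interior point of an edge joining two saddles. There is a disk $\Delta\subset X$ with $\Delta\cap A=a$ and with the rest of its boundary in $\partial Y$. Choose $\Delta$ of least complexity among such disks.

The faces of $A$ are $\partial$-compressing disks, so $A$ meets the regions in no circles, no returning arcs, and no arcs with both ends on $\partial F$. It therefore misses any disk cut from a region by such a circle or arc of $\Delta$. The moves used above and in Lemma \ref{normal} thus take place away from $A$, and $\Delta$ has no such circles or arcs either.

Apply \eqref{GB} to $\Delta$. A face that misses $a$ has $\kappa\le0$. This follows as in the list above, except that for a disk face with $n_f=0$ we use only that its weight is at least $4$. At most two faces meet $a$, and each has $\kappa\le1/2$. Since the sum is $1$, both are disks with a single arc and no saddles.

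One of these faces is a triangle with sides on $a$, on $F$ and on $\partial Y$. Its side on $a$ cuts a face of $A$ into two halves, each running over one saddle. The union of the triangle with one half is a disk in $C$ bounded by an arc of weight one and an arc of $\partial Y$. This contradicts $b\ge2$.

For the last sentence of the theorem, note that a ladder forces $b\le 2$. The arc of each of its faces consists of an edge from $\partial F$, an edge between two saddles, and an edge back to $\partial F$. So the two kinds of edge alternate around each saddle, and the crossing there has two opposite outer corners.
\end{proof}

\section{Applications and Further Directions}\label{apps}

The criterion for tangles gives information about links whose diagrams do not alternate. In the following result, no compatibility is required between the crossings of different pieces.

\begin{corollary}\label{pieces}
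Let $L$ be a link in an $I$-bundle $Y$ over a compact connected surface $F$, possibly closed, with an arbitrary diagram $D$. Let $\mathcal C$ be a nonempty finite family of disjoint essential arcs and essential two-sided circles in $F$, transverse to $D$. Suppose that each circle meets $D$ and that each arc meets $D$ at least twice. Suppose also that cutting along $\mathcal C$ gives reduced alternating tangle diagrams, each having a crossing and satisfying (i)--(iv). Then $L$ is tg-hyperbolic.
\end{corollary}

\begin{proof}
We follow the usual gluing argument, as in \cite{My}. After passing to a cover, $Y=F\times I$ with $F$ orientable. Let $V\subset X$ be the surface lying over $\mathcal C$. It cuts $X$ into pieces $X_j$, and by Theorem \ref{main} all test surfaces in these pieces are trivial.

Each component of $V$ has negative Euler characteristic, and its boundary curves are essential in $\partial X_j$. Hence $V$ is incompressible, and $X\not\cong S^1\times S^1\times I$. By Proposition \ref{thurston}, it is enough to exclude a nontrivial unpunctured test surface $\Sigma$. Choose one of the earliest type that meets $V$ in the fewest components. It meets $V$, since no disk, annulus or torus in $\partial X_j$ contains a component of $V$. Cut $\Sigma$ along $V$.

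A disk piece is parallel to a disk $\Delta\subset\partial_0X_j$, and $\Delta$ contains no closed component of $\partial V$. If the piece meets $V$ in one circle or one arc, we can push it across $V$ and reduce the intersection. So $\Sigma$ is an annulus or torus, cut into rectangles or into annuli.

For a rectangle, two arcs of $\partial V$ cut $\Delta$ into three parts. If the middle part lies in $V$, we can again reduce the intersection. Otherwise a spanning arc of $\Sigma$ is boundary-parallel in $V$. Then $\Sigma$ is $\partial$-compressible, and so it is trivial.

Thus all pieces are annuli, each parallel to an annulus in some $\partial X_j$. By minimality, the latter annulus is not contained in $V$. It therefore consists of an annulus in $\partial X$ together with collars in $V$ of components of $\partial V$. No component of $V$ is an annulus, so the collars coming from adjacent pieces agree. The product regions then combine to give a homotopy of $\Sigma$ into $\partial X$. By \cite[\S5]{Wa}, $\Sigma$ is boundary-parallel, a contradiction.
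\end{proof}

Related gluing theorems appear in \cite{decomp}. Riley and Taylor \cite{RT} prove hyperbolicity for a class of diagrams in $S^3$ that are assembled from alternating pieces.

Corollary \ref{pieces} also applies to the generalized knotoids of \cite{knotoids}. Their hyperbolicity is defined by deleting disks about the poles and doubling across the poles of nonzero valency. As Adams and Chen point out, such a pole prevents the double from being cellular alternating, so their theorem covers only poles of valency zero. Suppose that the surface left after deleting the poles is not a disk, and that the diagram on it is reduced, alternating, has a crossing, and satisfies (i)--(iv). Taking $\mathcal C$ to be the doubling circles shows that the double is tg-hyperbolic.

Theorem \ref{main} settles the question for alternating tangles in $I$-bundles, but Theorem \ref{ambient} is less complete. It treats only links, and it says nothing when $r\le4$ or $b\le1$. For $b\le1$, faces of positive curvature appear in \eqref{GB}, and we do not know a criterion of comparable simplicity. We have also not addressed the volume bounds asked for in \cite{AC}.

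\begin{thebibliography}{99}

\bibitem{forks} C.~Adams, Generalized augmented alternating links and hyperbolic volumes, \emph{Algebr. Geom. Topol.} 17 (2017), 3375--3397.

\bibitem{closed} C.~Adams, C.~Albors-Riera, B.~Haddock, Z.~Li, D.~Nishida, B.~Reinoso and L.~Wang, Hyperbolicity of links in thickened surfaces, \emph{Topology Appl.} 256 (2019), 262--278.

\bibitem{knotoids} C.~Adams, A.~Bonat, M.~Chande, J.~Chen, M.~Jiang, Z.~Romrell, D.~Santiago, B.~Shapiro and D.~Woodruff, Generalizations of knotoids and spatial graphs, arXiv:2209.01922.

\bibitem{decomp} C.~Adams, M.~Capovilla-Searle, D.~Li, L.~Q.~Li, J.~McErlean, A.~Simons, N.~Stewart and X.~Wang, Lower bounds on volumes of hyperbolic 3-manifolds via decomposition, arXiv:2111.06319.

\bibitem{AC} C.~Adams and J.~Chen, Hyperbolicity of alternating links in thickened surfaces with boundary, arXiv:2309.04999.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud, Angled decompositions of arborescent link complements, \emph{Proc. Lond. Math. Soc.} 98 (2009), 325--364.

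\bibitem{HP} J.~A.~Howie and J.~S.~Purcell, Geometry of alternating links on surfaces, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2349--2397.

\bibitem{Me} W.~Menasco, Closed incompressible surfaces in alternating knot and link complements, \emph{Topology} 23 (1984), 37--44.

\bibitem{MT} W.~Menasco and M.~Thistlethwaite, A geometric proof that alternating knots are non-trivial, \emph{Math. Proc. Cambridge Philos. Soc.} 109 (1991), 425--431.

\bibitem{My} R.~Myers, Excellent 1-manifolds in compact 3-manifolds, \emph{Topology Appl.} 49 (1993), 115--127.

\bibitem{PS} J.~S.~Purcell and L.~Su, Alternating links on nonorientable surfaces and Klein-bottly alternating links, arXiv:2412.07133.

\bibitem{RT} H.~Riley and S.~Taylor, Raccoon diagrams for knots and links, arXiv:2612.02181.

\bibitem{Th} W.~P.~Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, \emph{Bull. Amer. Math. Soc.} 6 (1982), 357--381.

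\bibitem{Vo} K.~Reif Volz, Hyperbolicity of arborescent tangles and arborescent links, arXiv:0801.4704.

\bibitem{Wa} F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968), 56--88.

\bibitem{Wu} Y.-Q.~Wu, The classification of nonsimple algebraic tangles, \emph{Math. Ann.} 304 (1996), 457--480.

\end{thebibliography}

\end{document}
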